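\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\title{A counting proof that weakly norming graphs\\ are edge-transitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sidorenko proved that a graph $G$ is edge-transitive whenever its
homomorphism density $t_G$ gives rise to a norm $t_G(|h|)^{1/|E(G)|}$.
We derive this directly from the triangle inequality,
using only inclusion--exclusion and Chebyshev's inequality.
If $G$ is not edge-transitive, we color the edges of a suitable graph
red and blue so that almost no homomorphic copy of $G$ is monochromatic.
The two color classes then violate the triangle inequality.
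\end{abstract}

\vspace{0.4cm}

\noindent
Let $G$ be a finite simple graph with vertices $1,\ldots,n$
and $k\geq 1$ edges.
Its \emph{homomorphism density} in a bounded measurable symmetric function
$h\colon[0,1]^2\to\mathbb{R}$ is
\[
  t_G(h) \;=\; \int_{[0,1]^n} \prod_{\{i,j\}\in E(G)} h(x_i,x_j)
  \: dx_1\cdots dx_n \: .
\]
One calls $G$ \emph{weakly norming} when $\|h\|_G = t_G(|h|)^{1/k}$
is a norm on the space of such functions.
A \emph{homomorphism} from $G$ to a graph $H$ is a map $V(G)\to V(H)$
that sends edges to edges, and $\hom(G,H)$ is the number of these maps.

The study of weakly norming graphs goes back to
Hatami~\cite{Hatami} and Lov\'{a}sz~\cite[Section~14.1]{LovaszBook}.
Conlon and Lee~\cite{ConlonLee} constructed many of them from
finite reflection groups, and asked whether the automorphisms of such a graph
always act transitively on its edges.
Sidorenko~\cite{Sidorenko} showed that they do.

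\begin{theorem}[Sidorenko]\label{th:main}
If $G$ is weakly norming, then $G$ is edge-transitive.
\end{theorem}

The converse fails even for bipartite graphs~\cite{Kral}.
Related transitivity theorems have since been proved for
norms on complex-valued functions~\cite{LeeSidorenko}
and for systems of linear equations~\cite{Cho}.

The proof in~\cite{Sidorenko} rests on four earlier theorems.
A perturbation of Hatami's H\"{o}lder-type inequality~\cite{Hatami}
shows that the graphs $G-e$ all have the same homomorphism densities,
so they are isomorphic by a theorem of
Lov\'{a}sz~\cite[Theorem~5.29]{LovaszBook}.
These isomorphisms are then shown to be automorphisms of $G$,
by means of a reduction to connected graphs~\cite{Garbe},
the biregularity of such graphs~\cite{Hatami},
and a case analysis of degrees.

The proof below needs none of these results.
Its idea is that two inequivalent edges of $G$ behave differently
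under a random homomorphism into some graph $H$.
In a high tensor power of $H$, the law of large numbers
lets us tell their images apart, and so give them different colors.

The individual tools are familiar.
Hatami used tensor powers to violate the triangle inequality
in proving \cite[Theorem~2.8]{Hatami}.
Sorting tuples by the frequencies of their entries is the method of types
(see~\cite{Szegedy} for its use with homomorphism densities).
Isolating isomorphisms by inclusion--exclusion over edge sets,
as in the following lemma,
is a device of Lov\'{a}sz~\cite{Lovasz72}.

\begin{lemma}\label{th:lemma}
Suppose that $G$ has no isolated vertices,
and that no automorphism of $G$ maps the edge $e_2$ onto the edge $e_1$.
For a spanning subgraph $H$ of $G$ and $i=1,2$,
let $a_i(H)$ count the homomorphisms $\varphi\colon G\to H$
with $\varphi(e_i)=e_1$.
Then $a_1(H)\neq a_2(H)$ for some $H$.
\end{lemma}

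\begin{proof}[\bf{Proof}]
By inclusion--exclusion, the sum over all spanning subgraphs
\[
  S_i \;=\; \sum_{H} (-1)^{k-|E(H)|}\, a_i(H)
\]
counts the homomorphisms $\varphi\colon G\to G$ with $\varphi(e_i)=e_1$
and $\varphi(E(G))=E(G)$.
Every vertex lies on an edge, so such a map is also onto $V(G)$,
and is therefore an automorphism.
Hence $S_2=0$, whereas the identity map gives $S_1\geq 1$.
\end{proof}

\begin{proof}[\bf{Proof of Theorem~\ref{th:main}}]
Isolated vertices affect neither $t_G$ nor edge-transitivity,
so we delete them.
Suppose that $G$ is not edge-transitive,
and take $e_1$, $e_2$ and $H$ as in Lemma~\ref{th:lemma}.
As $a_1(H)\neq a_2(H)$, we have $\hom(G,H)>0$. Put
\[
  p_i \;=\; \frac{a_i(H)}{\hom(G,H)} \: , \qquad
  \delta \;=\; |p_1-p_2| \;>\; 0 \: ,
\]
and fix an integer $N>2^k/\delta^2$.

Let $F$ be the $N$th tensor power of $H$.
Its vertex set is $V(H)^N$, and $u,v$ are adjacent
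when $\{u_j,v_j\}\in E(H)$ for every coordinate $j$.
For an edge $f=\{u,v\}$ of $F$, let $s(f)$ be the fraction of
coordinates $j$ with $\{u_j,v_j\}=e_1$.
Color $f$ red if $|s(f)-p_1|<\delta/2$, and blue otherwise.
This splits $F$ into a red spanning subgraph $R$
and a blue spanning subgraph $B$.

A homomorphism $G\to F$ is the same thing as an $N$-tuple of
homomorphisms $G\to H$.
Thus $\hom(G,F)>0$, and the coordinates of a uniformly random homomorphism
$\Phi\colon G\to F$ are independent and uniform.
It follows that $N\,s(\Phi(e_i))$ is binomial with parameters $N$ and $p_i$.
By Chebyshev's inequality, for $i=1,2$,
\[
  \Pr\bigl(\,|s(\Phi(e_i))-p_i|\geq\delta/2\,\bigr)
  \;\leq\; \frac{4p_i(1-p_i)}{N\delta^2}
  \;\leq\; \frac{1}{N\delta^2} \;<\; 2^{-k} \: .
\]
This event occurs for $i=1$ if $\Phi(e_1)$ is blue,
and for $i=2$ if $\Phi(e_2)$ is red.
Consequently,
\begin{equation}\label{eq:few}
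  \hom(G,B) \;<\; 2^{-k}\hom(G,F) \: , \qquad
  \hom(G,R) \;<\; 2^{-k}\hom(G,F) \: .
\end{equation}

Finally, partition $[0,1]$ into intervals $I_u$ of equal length,
one for each $u\in V(F)$.
For $X\in\{F,R,B\}$, let $h_X$ equal $1$ on $I_u\times I_v$
whenever $\{u,v\}\in E(X)$, and $0$ elsewhere.
Then $t_G(h_X)=\hom(G,X)/|V(F)|^n$ and $h_F=h_R+h_B$.
Taking $k$th roots in \eqref{eq:few} and adding, we obtain
\[
  \|h_R\|_G+\|h_B\|_G \;<\; \|h_F\|_G \;=\; \|h_R+h_B\|_G \: ,
\]
so $G$ is not weakly norming.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cho}
S.~Cho, D.~Conlon, J.~Lee, J.~Skokan, and L.~Versteegen.
On norming systems of linear equations.
\arxiv{2411.18389}.

\bibitem{ConlonLee}
D.~Conlon and J.~Lee.
Finite reflection groups and graph norms.
\emph{Adv. Math.}, 315:130--165, 2017.

\bibitem{Garbe}
F.~Garbe, J.~Hladk\'{y}, and J.~Lee.
Two remarks on graph norms.
\emph{Discrete Comput. Geom.}, 67:919--929, 2022.

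\bibitem{Hatami}
H.~Hatami.
Graph norms and Sidorenko's conjecture.
\emph{Israel J. Math.}, 175:125--150, 2010.

\bibitem{Kral}
D.~Kr\'{a}l', T.~L.~Martins, P.~P.~Pach, and M.~Wrochna.
The step Sidorenko property and non-norming edge-transitive graphs.
\emph{J. Combin. Theory Ser. A}, 162:34--54, 2019.

\bibitem{LeeSidorenko}
J.~Lee and A.~Sidorenko.
On graph norms for complex-valued functions.
\arxiv{2101.12145}.

\bibitem{Lovasz72}
L.~Lov\'{a}sz.
A note on the line reconstruction problem.
\emph{J. Combin. Theory Ser. B}, 13:309--310, 1972.

\bibitem{LovaszBook}
L.~Lov\'{a}sz.
\emph{Large Networks and Graph Limits}.
Amer. Math. Soc. Colloq. Publ., vol.~60, 2012.

\bibitem{Sidorenko}
A.~Sidorenko.
Weakly norming graphs are edge-transitive.
\emph{Combinatorica}, 40:601--604, 2020.
\arxiv{2003.13598}.

\bibitem{Szegedy}
B.~Szegedy.
Sparse graph limits, entropy maximization and transitive graphs.
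\arxiv{1504.00858}.

\end{thebibliography}

\end{document}
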